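# Rigidity of regular group compactifications beyond Fano deformations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a regular compactification of a complex simple algebraic group of rank at least $2$, other than $\mathrm{PGL}_n$. We prove that a smooth projective limit of $X$ is isomorphic to $X$ if and only if one explicit boundary divisor has Iitaka dimension $0$ in the limit. It follows that $X$ has no weak Fano limit other than itself. If the group is simply connected, it also follows that $X$ is rigid for a non-empty open cone of polarizations. The variety $X$ need not be Fano, and its Picard number is arbitrary.

## 1. Introduction

All varieties are complex. A *specialization* of a projective manifold $X$ is a smooth projective family $\pi\colon\mathcal X\to\Delta$ over a germ $(\Delta,0)$ of a smooth algebraic curve, with $\mathcal X_t\simeq X$ for $t\neq0$. The rigidity problem asks whether $\mathcal X_0\simeq X$. By Hwang and Mok [HM98, HM05], the answer is positive for rational homogeneous varieties of Picard number $1$, except for $B_3/P_2$ (see [PP, HL]).

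For higher Picard number, rigidity fails at once: $\mathbb P^1\times\mathbb P^1$ specializes to the Hirzebruch surface $\mathbb F_2$, which is even *weak Fano*, meaning that its anticanonical divisor is nef and big. For this reason one usually requires $\mathcal X_0$ to be Fano. Bien and Brion [BB] proved that regular Fano varieties are locally rigid, and Fu and Li obtained the following global result.

**Theorem 1.1** ([FL]). *Let $X$ be the wonderful compactification of a semisimple group of adjoint type, and let $\mathcal X\to\Delta$ be a specialization of $X$. If $\mathcal X_0$ is Fano, then $\mathcal X_0\simeq X$.*

This leaves open what happens when $\mathcal X_0$ is not Fano. It also says nothing about the other regular compactifications, of which a simple group of rank at least $2$ has infinitely many. In this paper we study both questions.

Let $X$ be a regular compactification of a simple algebraic group $G$ of any isogeny type. The components $D_v$ of its boundary $D$ are indexed by a finite set $\mathcal V$ of dominant cocharacters, and
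$$-K_X=\sum_{v\in\mathcal V}k_vD_v,\qquad k_v=1+\langle2\rho,v\rangle,$$
where $2\rho$ is the sum of the positive roots. If $G$ is not $\mathrm{PGL}_n$, then $\mathcal V$ contains the coroot $\theta^\vee$ of the highest root. Put $D'=D-D_{\theta^\vee}$. Given a specialization, we trivialize it over $\Delta\setminus\{0\}$ after a finite base change, and we denote by $D'_0\subset\mathcal X_0$ the limit of $D'$. Our main result is the following.

**Theorem 1.2.** *Let $G$ be a simple algebraic group of rank at least $2$, not isomorphic to any $\mathrm{PGL}_n$. Let $\mathcal X\to\Delta$ be a specialization of a regular compactification $X$ of $G$. Then $\mathcal X_0\simeq X$ if and only if $\kappa(\mathcal X_0,D'_0)=0$.*

The condition can be verified in two situations.

**Theorem 1.3.** *In the setting of Theorem 1.2, we have $\mathcal X_0\simeq X$ in each of the following cases:*

1. *$\mathcal X_0$ is weak Fano;*
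2. *the family has a relatively ample line bundle whose class $\sum l_vD_v$ on $X$ satisfies $l_{\theta^\vee}/k_{\theta^\vee}<l_v/k_v$ for all $v\neq\theta^\vee$.*

*If $G$ is simply connected and $A$ is any ample divisor on $X$, then $A-m(K_X+D)$ is ample and satisfies the inequalities in (2) for $m\gg0$.*

Case (1) extends Theorem 1.1 from Fano to weak Fano limits for all simple groups not of type $A$. Case (2) assumes nothing about the central fibre, and it gives rigid polarized varieties of unbounded Picard number in a fixed dimension. We do not prove rigidity under all specializations: we do not know whether the condition in Theorem 1.2 always holds. The groups $\mathrm{PGL}_n$ are not treated, because Lemma 2.1 fails for them.

The proof starts from the variety of minimal rational tangents (VMRT) of $X$, which is the adjoint variety of $G$ (cf. [BF, BKP]). By the method of Hwang and Mok, the condition on $D'_0$ forces the VMRT of $\mathcal X_0$ to span the tangent space. We deduce that the exponential map of $G$, and with it a large group of inner automorphisms, extends across $\mathcal X_0$. We then pass to the fixed locus of a maximal torus with its Weyl group action, a technique used in [FL] and [CFL]. This is a smooth family of toric varieties, usually not Fano. If $\mathcal X_0\not\simeq X$, then a fibre of a toric pencil that is fixed by a reflection must meet a reducible fibre of the same pencil in the limit. An intersection number rules this out.

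## 2. Regular compactifications of simple groups

From now on, $G$ is as in Theorem 1.2, with Lie algebra $\mathfrak g$ and rank $r\geq2$. We fix a maximal torus and a Borel subgroup $T\subset B$. We denote by $N$ the cocharacter lattice of $T$, by $W$ the Weyl group, and by $\omega_i^\vee$ the fundamental coweights.

### 2.1. The boundary and the toric variety $Y$

A *regular compactification* of $G$ is a smooth projective $G\times G$-equivariant compactification $X$ such that $G\to G_{\rm ad}$ extends to a morphism from $X$ to the wonderful compactification of $G_{\rm ad}$. We recall some standard facts (see [BB] and [BK, Chapter 6]).

The closure $Y$ of $T$ in $X$ is a smooth toric variety, whose fan is $W$-invariant and refines the fan of Weyl chambers. The set $\mathcal V$ consists of the primitive generators of its dominant rays. For $v\in\mathcal V$, an arc in the double coset $G(\mathbb C[[s]])\,v(s)\,G(\mathbb C[[s]])$ meets $D_v$ transversally and meets no other boundary component. The $D_v$ form a basis of $H^2(X,\mathbb Q)$. The invariant volume form of $G$ has a pole of order $k_v$ along $D_v$. The bundle $T_X(-\log D)$ is globally generated, so $-(K_X+D)$ is nef.

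**Lemma 2.1.**

1. *We have $\theta^\vee\in\mathcal V$.*
2. *There are a root $\alpha$ and a primitive vector $v\in N$ on an edge of a Weyl chamber such that $\langle\alpha,v\rangle\geq2$.*

*Proof.* Every edge of a Weyl chamber is a ray of the fan. If $G$ is not of type $A$, then $\theta^\vee$ is a fundamental coweight, which gives (1). Moreover, some simple root has coefficient at least $2$ in $\theta$, which gives (2) with $\alpha=\theta$.

In type $A$, let $d\geq2$ be the index of $N$ in the coweight lattice. For (2), take $v=d\omega_1^\vee$ and $\alpha=\alpha_1$. For (1), note that $\theta^\vee=\omega_1^\vee+\omega_r^\vee$ and that neither summand lies in $N$. So $\theta^\vee$ is indecomposable in the monoid $N\cap(\mathbb R_{\geq0}\omega_1^\vee+\mathbb R_{\geq0}\omega_r^\vee)$. Hence it generates a ray of every smooth subdivision of this cone. ∎

**Lemma 2.2.** *Let $\alpha$ be a root, and let $\chi$ be the primitive character of $T$ of which $\alpha$ is a positive multiple. Then $\chi$ extends to a morphism $Y\to\mathbb P^1$ whose fibre over $0$ is reducible. The fibres over $\mathbb C^*$ are smooth and irreducible, and those meeting $\ker\alpha$ are fixed pointwise by the reflection $s_\alpha$.*

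*Proof.* The sign of $\chi$ does not change on any cone of the fan, so $\chi$ extends. We may assume that $\alpha$ is simple. Let $\beta$ be an adjacent simple root. Then $\alpha$ is positive on the two distinct edges spanned by $\omega_\alpha^\vee$ and by $s_\beta\omega_\beta^\vee=\omega_\beta^\vee-\beta^\vee$. These give two components of the fibre over $0$.

The fibres over $\mathbb C^*$ are permuted transitively by $T$, and the torus $\ker\chi$ is dense in the fibre over $1$. The last claim follows from the formula $s_\alpha(y)=y\cdot\alpha^\vee(\alpha(y))^{-1}$ for $y\in T$. ∎

### 2.2. Minimal rational curves

Let $Z\subset\mathbb P(\mathfrak g)$ be the adjoint variety, that is, the orbit of a highest root vector $[e_\theta]$. Its dimension is $\langle2\rho,\theta^\vee\rangle-1$. Let $C\subset X$ be the closure of the root subgroup $U_\theta$. The conjugates of $C$ are parametrized by $Z$.

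A computation in $\mathrm{SL}_2$ shows that the arc $\exp(s^{-1}e_\theta)$ lies in the double coset of $\theta^\vee(s)$. By Lemma 2.1,
$$D_{\theta^\vee}\cdot C=1,\qquad D_v\cdot C=0\ \ (v\neq\theta^\vee),\qquad -K_X\cdot C=\dim Z+2.\tag{2.1}$$

The proof of (1) below is the argument of Brion and Fu [BF]. It is important here that it applies to every polarization.

**Lemma 2.3.**

1. *Let $L$ be ample on $X$. Every irreducible curve through the identity $e$ has $L$-degree at least $L\cdot C$. The rational curves through $e$ of this degree are the conjugates of $C$.*
2. *If $M$ is a line bundle on $X$ with $M\cdot C=0$, then $h^0(X,M)\leq1$.*

*Proof.* (1) Let $G$ act by conjugation, and let $C'$ be a $B$-stable irreducible curve through $e$. The unipotent radical $U$ of $B$ has closed orbits on the affine curve $C'\cap G$, and it fixes $e$. So it acts trivially on $C'$. The identity component of the centralizer of $U$ is $U_\theta$, whence $C'=C$.

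By Borel's fixed point theorem, every curve through $e$ specializes to a $B$-stable cycle through $e$. This cycle contains $C$, which proves the inequality. It follows that the rational curves through $e$ of degree $L\cdot C$ form a projective $G$-variety, and that each of its components contains the orbit $Z$ of $[C]$. The curve $C$ is free, so this variety has dimension $-K_X\cdot C-2=\dim Z$ at $[C]$. Hence it equals $Z$.

(2) Every component of a divisor in $|M|$ has degree $0$ on $C$, since the translates of $C$ cover $G$. A component that meets $G$ therefore contains every translate of $C$ that it meets. It is then stable under multiplication by all conjugates of $U_\theta$, which is impossible because these generate $G$. So the divisor is supported on $D$, and it is unique because the $D_v$ are linearly independent. ∎

### 2.3. The adjoint variety and its specializations

In type $B_3$, write $\mathfrak g=\mathfrak g_2\oplus V$, where $V$ is the $7$-dimensional representation of $G_2$. Let $P\subset\mathbb P(\mathfrak g_2\oplus V)$ be the closure of the $G_2$-orbit of the sum of two highest weight vectors, one from each summand. By [PP], this is a non-homogeneous Fano manifold of dimension $7$, index $4$ and Picard number $1$, with $h^1(P,T_P)=1$.

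**Lemma 2.4.** *Let $\mathcal K\to\Delta$ be a specialization of $Z$ on which $\mathcal O_Z(1)$ extends to a relatively ample line bundle $\psi$. Then $(\mathcal K_0,\psi_0)\simeq(Z,\mathcal O(1))$, or $G$ is of type $B_3$ and $(\mathcal K_0,\psi_0)\simeq(P,\mathcal O(1))$.*

*Proof.* Outside type $A$, the variety $Z$ has Picard number $1$. It is rigid by [HM05] except in type $B_3$, where its only other smooth limit is $P$ by [HL].

In type $A_r$, we have $Z=\mathbb P(T_{\mathbb P^r})$ and $-K_{\mathcal K_0}=r\psi_0$. So $\mathcal K_0$ is a Fano manifold of dimension $2r-1$, index $r$ and Picard number $2$. As in [CFL] for $r=2$, we apply Wiśniewski's classification [W]. It says that $\mathcal K_0$ is one of
$$\mathbb P(T_{\mathbb P^r}),\qquad \mathbb P^{r-1}\times\mathbb Q^r,\qquad \mathbb P_{\mathbb P^r}\big(\mathcal O(2)\oplus\mathcal O(1)^{r-1}\big).$$
The second has a non-zero class in $H^2$ whose $r$-th power vanishes. There is no such class on $Z$, because the only relation of degree $r$ in its cohomology is a binary form with distinct roots. The third has $\chi(\psi_0)=\binom{r+2}{2}+r^2-1$, which exceeds $\chi(\mathcal O_Z(1))=r(r+2)$. ∎

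**Lemma 2.5.** *Let $S\subset\mathbb P(E)$ be $Z$ or $P$, with affine cone $\widehat S$.*

1. *The bivectors $p\wedge q$ with $p\in\widehat S\setminus\{0\}$ and $q\in T_p\widehat S$ span $\wedge^2E$.*
2. *Let $A\colon E\times E\to E$ be symmetric and bilinear. If $A(u,\cdot)$ is a traceless infinitesimal automorphism of $\widehat S$ for every $u$, then $A=0$.*

*Proof.* (1) Let $S=Z$. By Kostant [Kos], the kernel of the bracket $\wedge^2\mathfrak g\to\mathfrak g$ is generated as a $G$-module by the vectors $e_\theta\wedge e_{\theta-\alpha}$, where $\alpha$ is simple and $\theta-\alpha$ is a root. These are tangent bivectors. So is $e_\theta\wedge[e_{-\theta},e_\theta]$, whose bracket is non-zero. This proves the claim for $Z$.

Let $S=P$. The span is stable under $G_2$ and under rescaling $V$, so it is graded for the decomposition
$$\wedge^2E=\wedge^2\mathfrak g_2\oplus(\mathfrak g_2\otimes V)\oplus\wedge^2V.$$
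It contains the two outer summands, because $P$ contains the adjoint variety of $G_2$ and the quadric in $\mathbb P(V)$.

Let $p\in\mathfrak g_2$ and $w\in V$ be highest weight vectors. The tangent bivectors at $p+w$ show that the span contains $p\otimes w$ and $p\otimes\xi w-\xi p\otimes w$ for all $\xi\in\mathfrak g_2$. It also contains $\xi(p\otimes w)$, hence $p\otimes\mathfrak g_2w=p\otimes w^\perp$. The stabilizer of $[p]$ moves $[w]$, so the span contains $p\otimes V$. This subspace generates $\mathfrak g_2\otimes V$.

(2) By [D], we have $\mathrm{Aut}^0(Z)=G_{\rm ad}$ except in type $C_r$, where $Z$ is the second Veronese embedding of $\mathbb P^{2r-1}$. In the first case, the Killing form turns $A$ into a trilinear form that is symmetric in the first two arguments and skew in the last two. Such a form is zero.

In the Veronese case, $E$ is the space of symmetric matrices. The classical description of the prolongation (see [FH]) gives $A(u,w)=u\lambda w+w\lambda u$ for a symmetric matrix $\lambda$. The trace of $A(u,\cdot)$ is $(2r+1)\operatorname{tr}(u\lambda)$, so $\lambda=0$.

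For $P$ we use the classification in [FH]. A smooth non-degenerate variety of Picard number $1$ that admits a non-zero $A$, even without the trace condition, is homogeneous or is a linear section of $\mathrm{Gr}(2,5)$ or of the spinor tenfold. These linear sections have index at least $\dim S-2$. So $P$ is not on the list. ∎

## 3. Proof of Theorem 1.2 via reduction to a family of toric varieties

Let $\mathcal X\to\Delta$ be a specialization of $X$, with a relatively ample line bundle $L$. Finite base changes do not alter $\mathcal X_0$, and we make them freely.

The scheme of isomorphisms from $X$ to the fibres has countably many components, so one of them dominates $\Delta$. We may therefore assume that the family is algebraically trivial over $\Delta^*=\Delta\setminus\{0\}$. Let $\mathcal D_v$ be the closure of $D_v\times\Delta^*$, and let $D_{v,0}$ be its restriction to $\mathcal X_0$. The $D_{v,0}$ form a basis of $H^2(\mathcal X_0,\mathbb Q)=\operatorname{Pic}(\mathcal X_0)_{\mathbb Q}$.

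Until Section 3.4 we regard $\Delta$ as a small disc. Put $R=\mathbb C\{t\}$, with fraction field $F$. Choose a very general point $x_0\in\mathcal X_0$, lying in particular on no $\mathcal D_v$, and a section $x$ through it. After translating the trivialization by an element of $G(F)$, we may assume that $x(t)=e$ for $t\neq0$. The relative tangent bundle along $x$ is then an $R$-lattice
$$\Lambda=x^*T_{\mathcal X/\Delta}\subset\mathfrak g_F.$$
We will show that $\Lambda$ is conjugate to $\mathfrak g_R$.

### 3.1. Invariance of varieties of minimal rational tangents

Let $\mathcal K\to\Delta$ be the space of one-pointed stable maps of genus $0$ and class $[C]$ to the fibres, with the marked point mapped to $x(t)$.

**Lemma 3.1.** *The family $\mathcal K\to\Delta$ is a specialization of $Z$. Its members are irreducible free curves, immersed at the marked point, and the tangent map $\tau\colon\mathcal K\to\mathbb P(\Lambda)$ is finite.*

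*Proof.* For $t\neq0$, this follows from Lemma 2.3. A member of $\mathcal K_0$ has a non-contracted component whose image passes through $x_0$. Since $x_0$ is very general, this image is a free rational curve, so it deforms to a curve in $\mathcal X_t$ through $x(t)$. By Lemma 2.3, its degree is at least $L\cdot C$.

Hence the stable map has no other non-contracted component and is birational onto its image. By stability, its domain is irreducible. Freeness then shows that $\mathcal K\to\Delta$ is smooth. As $\mathcal K_0$ is a proper family of rational curves through a general point, the remaining claims follow from [Ke, Theorems 3.3 and 3.4]. ∎

We apply Lemma 2.4 to $\psi=\tau^*\mathcal O(1)$. Then $\mathcal K$ embeds in $\mathbb P(\Lambda')$, where $\Lambda'=H^0(\mathcal K,\psi)^*$. The map $\tau$ is induced by an inclusion of lattices $\Lambda'\subset\Lambda$ in $\mathfrak g_F$. So the VMRT $\mathcal C_{x_0}=\tau(\mathcal K_0)$ is a finite linear projection of $Z$ or of $P$.

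**Proposition 3.2.** *If $\kappa(\mathcal X_0,D'_0)=0$, then $\Lambda'=\Lambda$. In particular, the VMRT at a very general point of $\mathcal X_0$ is projectively equivalent to $Z$ or to $P$.*

*Proof.* Suppose not. Then the linear spans of the VMRTs define a proper distribution on an open subset of $\mathcal X_0$. Its Frobenius tensor vanishes on the tangent bivectors of the VMRT at its general points, by [HM98] (see also [Hw, Proposition 2.4]). By Lemma 2.5(1), the distribution is integrable.

Chains of minimal curves in this open subset stay in the leaves. Hence the quotient by such chains is a dominant rational map $\eta\colon\mathcal X_0\dashrightarrow Q$ to a projective variety of positive dimension, which contracts the general minimal curve (see [Kol, IV.4] and the proof of [Hw, Proposition 2.2]).

Let $M$ be the pullback of an ample divisor on $Q$. A general free curve avoids the indeterminacy locus of $\eta$, so $M\cdot C=0$. By (2.1), $M$ is $\mathbb Q$-linearly equivalent to a combination of the $D_{v,0}$ with $v\neq\theta^\vee$. So $mD'_0-M$ is $\mathbb Q$-effective for large $m$. This gives $\kappa(D'_0)\geq\kappa(M)>0$, a contradiction. ∎

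*Remark 3.3.* For a general specialization, the VMRT need not keep spanning the tangent space. For $n\geq4$, the Segre variety $\mathbb P^{n-1}\times\mathbb P^{n-1}$ projects isomorphically from a general line. So the blowup of $\mathbb P^{n^2-1}$ along it specializes to the blowup along a copy contained in a subspace of codimension $2$. In the limit, the lines joining a general point to the centre span only a hyperplane.

We assume $\kappa(\mathcal X_0,D'_0)=0$ until the end of Section 3.3.

**Corollary 3.4.** *After changing the trivialization by an inner automorphism over $F$, one of the following holds. In each case, $\Lambda$ is stable under the subgroup $H\subset G$.*

- *(a) $\Lambda=t^a\mathfrak g_R$, and $H=G$.*
- *(b) $G$ is of type $C_r$, $\mathfrak g=\mathrm{Sym}^2(A_1\oplus\dots\oplus A_r)$ with mutually orthogonal symplectic planes $A_i$, and $\Lambda=\mathrm{Sym}^2\big(\bigoplus_it^{a_i}A_{i,R}\big)$. Here $H$ is the image of $\prod_i\mathrm{SL}(A_i)$.*
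- *(c) $G$ is of type $B_3$, $\Lambda=t^a\mathfrak g_{2,R}\oplus t^bV_R$, and $H=G_2$.*

*Proof.* Suppose that $\mathcal K_0\simeq Z$. Then $\mathcal K$ is a trivial family. We may choose a trivialization that differs from the given one over $F$ by an element of $\mathrm{Aut}^0(Z)(F)$. Outside type $C$, this gives (a).

In type $C$, it shows that after a base change $\Lambda$ is the symmetric square of a lattice in $F^{2r}$. An alternating form over a discrete valuation ring is an orthogonal sum of planes. After another base change, this gives (b).

Suppose that $\mathcal K_0\simeq P$. The group $G_2$ acts trivially on the line $H^1(P,T_P)$. By equivariance of the Kuranishi family, its compact form acts fibrewise on $\mathcal K$, and hence linearly on $\Lambda'$. This gives an embedding $G_2\to\mathrm{Aut}^0(Z)=\mathrm{SO}_7$ over $F$. After a finite extension of $F$, it is conjugate to the standard embedding. Since $\mathfrak g_2$ and $V$ are non-isomorphic irreducible modules, we obtain (c). ∎

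### 3.2. Extension of the exponential map

We regard $\Lambda$ also as a vector bundle on $\Delta$.

**Proposition 3.5.** *The exponential map of $G$, defined on $\Lambda$ for $t\neq0$, extends to a biholomorphic map from a neighbourhood of $0\in\Lambda_0$ in the total space of $\Lambda$ onto a neighbourhood of $x_0$ in $\mathcal X$.*

*Proof.* Let $\nabla$ be the Levi-Civita connection of the Killing form on $G$. Its geodesics through $e$ are the one-parameter subgroups. It preserves the invariant volume form and the field of cones obtained by translating $\widehat Z$. It defines a relative connection near $x_0$, with poles at most along $\mathcal X_0$. It suffices to show that there is no pole.

After multiplication by a power of $t$, the volume form is holomorphic and nowhere zero near $x_0$. Choose relative coordinates in which it is constant. The Christoffel symbols then form a symmetric bilinear map $\Gamma$ such that every $\Gamma(u,\cdot)$ is traceless. Suppose that $\Gamma$ has a pole of order $k>0$, and put $A=(t^k\Gamma)|_{t=0}$.

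Let $\widehat{\mathcal C}\subset T_{\mathcal X/\Delta}$ be the closure of the field of cones. For each constant vector $u$, the vector field
$$t^k\big(\partial_u-\Gamma(u,w)\,\partial_w\big)$$
on $T_{\mathcal X/\Delta}$ is holomorphic and tangent to $\widehat{\mathcal C}$. Over $t=0$ it is the vertical field $-A(u,w)\,\partial_w$. So $A_y(u,\cdot)$ is an infinitesimal automorphism of the fibre $\widehat{\mathcal C}_y$ for every $y\in\mathcal X_0$ near $x_0$.

If $y$ is very general, then Lemma 3.1 and the properness of the space of stable maps show that $\widehat{\mathcal C}_y$ is the cone over the VMRT at $y$. By Proposition 3.2 and Lemma 2.5(2), we get $A_y=0$. Hence $A=0$, a contradiction. ∎

We use the following observation of Matsusaka and Mumford [MM]. Consider an isomorphism between the generic fibres of two smooth projective families over $R$ with connected fibres. Assume that it matches two relatively ample line bundles and extends to a local isomorphism at one point of the central fibre. Then it is an isomorphism in codimension $1$, so it identifies the section rings and extends to an isomorphism of the families.

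**Corollary 3.6.**

1. *Conjugation by any $h\in H$ extends to an automorphism of $\mathcal X/\Delta$.*
2. *If $\Lambda=\mathfrak g_R$, then $\mathcal X\simeq X\times\Delta$.*

*Proof.* In the chart of Proposition 3.5, conjugation by $h$ is the automorphism $\mathrm{Ad}(h)$ of $\Lambda$. It preserves $L$ on the generic fibre because $H$ is connected. This gives (1).

If $\Lambda=\mathfrak g_R$, the same chart shows that $X\times\Delta\dashrightarrow\mathcal X$ is a local isomorphism at $(e,0)$. This gives (2). ∎

### 3.3. Reduction to a family of toric varieties

If a finite group acts fibrewise on a smooth proper family over $\Delta$, then each connected component of its fixed locus is smooth and proper over $\Delta$, by local linearization. In particular, all fibres of such a component are reduced and irreducible.

We may assume that $T$ contains a maximal torus $T_H$ of $H$. In each case of Corollary 3.4, the fixed space of $T_H$ in $\mathfrak g$ is the Lie algebra of $T$. The same holds for a suitable finite subgroup of $T_H$. So the closure $\mathcal Y$ of $Y\times\Delta^*$ is a component of the fixed locus of this subgroup, and $\mathcal Y\to\Delta$ is a specialization of $Y$.

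The Weyl group $W_H\subset W$ acts on $\mathcal Y$. In case (a) it is $W$, and in case (b) it is the group of sign changes. In case (c) it is $\mathfrak S_3\times\{\pm1\}$, acting on the standard basis $\varepsilon_1,\varepsilon_2,\varepsilon_3$ of $N_{\mathbb R}$, and $T_H$ corresponds to the plane where the coordinates sum to zero.

Let $v\in N$ be primitive, and assume that $\mathbb Rv$ is the fixed space of a subgroup of $W_H$. Then the closure $\mathcal P_v$ of $v(\mathbb C^*)\times\Delta^*$ is a component of the fixed locus of this subgroup in $\mathcal Y$. So it is a $\mathbb P^1$-bundle over $\Delta$. Each $z\in\mathbb C\cup\{\infty\}$ defines a section $\sigma_z$ of $\mathcal P_v$, and $\sigma_1=x$. Regarding $v$ as an element of $\mathfrak g$, define an integer $c(v)$ by
$$\Lambda\cap Fv=t^{c(v)}Rv.$$

**Lemma 3.7.** *We have $c(v)\geq0$. If $c(v)>0$, then all sections $\sigma_z$ with $z\neq1$ pass through the same point of the central fibre.*

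*Proof.* The sections $\sigma_0$ and $\sigma_\infty$ lie in the closure of the boundary, so they are disjoint from $\sigma_1$. The function $u=(z-1)/t^{c(v)}$ has its zero on $\sigma_1$ and its pole on $\sigma_\infty$, and $du$ generates the relative cotangent bundle along $\sigma_1$. Hence $u$ trivializes $\mathcal P_v$.

On $\sigma_0$ we have $u=-t^{-c(v)}$. This cannot tend to $0$, so $c(v)\geq0$. If $c(v)>0$, then $u\to\infty$ along every $\sigma_z$ with $z\neq1$. ∎

The next statement is the main step. It uses no positivity of the anticanonical bundle.

**Proposition 3.8.** *Let $v$ be as above. If there is a root $\alpha$ with $s_\alpha\in W_H$ and $\langle\alpha,v\rangle\geq2$, then $c(v)=0$.*

*Proof.* Choose $\zeta\neq1$ with $\zeta^{\langle\alpha,v\rangle}=1$. Consider the pencil $\chi\colon Y\to\mathbb P^1$ of Lemma 2.2. Let $E$ be its fibre through $v(\zeta)$, and let $\Phi$ be its fibre over $0$, which contains $\lim_{z\to0}v(z)$. Denote by $E_0$ and $\Phi_0$ their limits as divisors on $\mathcal Y_0$. These are numerically equivalent, and
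$$E_0\cdot\Phi_0\cdot L^{r-2}=0.\tag{3.1}$$
Since $\alpha(v(\zeta))=1$, the divisor $E$ is a component of the fixed locus of $s_\alpha$. Therefore $E_0$ is reduced and irreducible.

Suppose that $c(v)>0$. By Lemma 3.7, the sections $\sigma_\zeta$ and $\sigma_0$ meet, so $E_0$ meets $\Phi_0$. As $L$ is ample, (3.1) forces $E_0\subset\Phi_0$. Then $\Phi_0-E_0$ is effective and numerically trivial, so $\Phi_0=E_0$. But $\Phi$ has at least two components, and each has a non-zero limit. So $\Phi_0$ is not a prime divisor, a contradiction. ∎

**Proposition 3.9.** *We have $\Lambda=\mathfrak g_R$.*

*Proof.* In case (a), take $v$ and $\alpha$ from Lemma 2.1(2). The line spanned by an edge of a Weyl chamber is the fixed space of its stabilizer in $W$. So Proposition 3.8 gives $a=c(v)=0$.

In case (b), take the long root $\alpha=2\varepsilon_i$ and its coroot $v=\varepsilon_i$, which is primitive because $r\geq2$. The other sign changes have fixed space $\mathbb Rv$. So $2a_i=c(v)=0$ for every $i$.

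In case (c), first take $\alpha=\varepsilon_1-\varepsilon_2$ and its coroot $v$. Then $s_\alpha=(12)$, and $\mathbb Rv$ is the fixed space of $-(12)\in W_H$. Since $v\in\mathfrak g_2$, we get $a=c(v)=0$.

Next let $v$ be a primitive generator of $N\cap\mathbb R(\varepsilon_1+\varepsilon_2+\varepsilon_3)$. It spans the fixed space of $\mathfrak S_3$ and lies in $V$, so $b=c(v)\geq0$. It follows that $\Lambda$ is a Lie subalgebra of $\mathfrak g_F$ containing $\mathfrak g_2$.

In the exponential chart, left translation by $\xi\in\mathfrak g_2$ is generated by the vector field
$$y\longmapsto\frac{\operatorname{ad}y}{e^{\operatorname{ad}y}-1}\,\xi,$$
which is holomorphic on $\Lambda$ near the origin. So this vector field has no pole along $\mathcal X_0$, and left translations by $G_2$ extend to $\mathcal X$.

Let $\zeta$ be a primitive cube root of unity. The element $v(\zeta)$ lies in the centre of $\mathrm{SL}_3\subset G_2$. Translation by it sends the disjoint sections $\sigma_1,\sigma_0$ of $\mathcal P_v$ to $\sigma_\zeta,\sigma_0$. These are therefore disjoint too, and Lemma 3.7 gives $b=0$. ∎

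*Proof of Theorem 1.2.* If $\kappa(\mathcal X_0,D'_0)=0$, then $\mathcal X_0\simeq X$ by Proposition 3.9 and Corollary 3.6(2).

Conversely, if $\mathcal X_0\simeq X$, then the family is analytically trivial by the Fischer–Grauert theorem. Hence $h^0(\mathcal X_0,mD'_0)=h^0(X,mD')$ for all $m>0$, and this number is $1$ by Lemma 2.3(2). ∎

### 3.4. Weak Fano and polarized specializations

We now drop the assumption on $D'_0$ and take $\Delta$ to be a small affine curve. We use the following special case of an extension theorem of de Fernex and Hacon.

**Theorem 3.10** (cf. [dFH, Theorem 4.1]). *Let $\mathcal X\to\Delta$ be smooth and projective, with $N^1(\mathcal X/\Delta)\to N^1(\mathcal X_0)$ surjective. Let $\Theta$ be an effective $\mathbb Q$-divisor whose support does not contain $\mathcal X_0$. Assume that $(\mathcal X_0,\Theta_0)$ is klt and canonical, that $\Theta_0$ is big, and that no component of $\Theta_0$ lies in the stable base locus of $K_{\mathcal X_0}+\Theta_0$. Then, for all sufficiently divisible $j$, every section of $j(K_{\mathcal X_0}+\Theta_0)$ extends to $\mathcal X$.*

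In our case the surjectivity holds because the $D_{v,0}$ span $N^1(\mathcal X_0)$.

*Proof of Theorem 1.3.* By Theorem 1.2, it suffices to show that $\kappa(\mathcal X_0,D'_0)=0$.

(1) Suppose not, and let $M_0\neq0$ be the moving part of a multiple of $D'_0$. By Lemma 3.1, irreducible curves of class $[C]$ pass through very general points of $\mathcal X_0$. So effective divisors have non-negative degree on $[C]$, and $D'_0\cdot C=0$ gives $M_0\cdot C=0$. After replacing $M_0$ by a multiple, we extend it to a line bundle $M$ on $\mathcal X$.

The divisor $-K_{\mathcal X_0}$ is semiample and big, and the sections of its multiples extend by Kawamata–Viehweg vanishing. So for suitable $m$ and $l\geq2$, there are divisors $\Theta'\in|M-mK_{\mathcal X}|$ and $\Theta''\in|-lK_{\mathcal X}|$, neither containing $\mathcal X_0$, such that $\Theta''_0$ is smooth. For a small rational number $\delta>0$, put
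$$\Theta=\delta\,\Theta'+\frac{1-\delta m}{l}\,\Theta''.$$
Then $K_{\mathcal X}+\Theta\sim_{\mathbb Q}\delta M$. The divisor $\Theta_0$ is big and has multiplicity less than $1$ at every point, and the base locus of $M_0$ contains no divisor. By Theorem 3.10, we get $h^0(X,jM)\geq2$ for some $j$. This contradicts Lemma 2.3(2).

(2) We have $l_{\theta^\vee}=L\cdot C>0$. Put $q=k_{\theta^\vee}/l_{\theta^\vee}$. Then
$$K_{\mathcal X}+qL\sim_{\mathbb Q}\sum_{v\neq\theta^\vee}(ql_v-k_v)\,\mathcal D_v,$$
and all the coefficients are positive. Let $\Theta\sim_{\mathbb Q}qL$ be a small multiple of a general very ample divisor. By Theorem 3.10 and Lemma 2.3(2), the restriction of $K_{\mathcal X}+qL$ to $\mathcal X_0$ has Iitaka dimension $0$. Hence so does $D'_0$.

Finally, let $G$ be simply connected. Then $N$ is the coroot lattice, and $\theta^\vee$ is its smallest non-zero dominant element for the dominance order. So $k_v>k_{\theta^\vee}$ for all $v\neq\theta^\vee$. The nef divisor $-(K_X+D)=\sum(k_v-1)D_v$ therefore satisfies the strict inequalities in (2). The same is then true of the ample divisor $A-m(K_X+D)$ for $m\gg0$. ∎
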